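# The optimal number of weighted-sum calls for approximating a convex Pareto curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daskalakis, Diakonikolas and Yannakakis asked for the best competitive ratio with which a convex Pareto curve can be approximated through a weighted-sum oracle. Their upper and lower bounds are exponentially far apart. We show that the answer is $\Theta(\log m+\log\log(1/\varepsilon))$, where objective values lie in $[2^{-m},2^m]$ and $\varepsilon$ is the accuracy. For three objectives we obtain ratio $O(m+\log(1/\varepsilon))$, which is tight for oracles of relative accuracy $\Theta(\varepsilon)$. For four or more objectives, every algorithm has ratio at least polynomial in $1/\varepsilon$.

## 1. Introduction

### The problem

Fix the number $d\ge2$ of objectives. Implicit constants depend only on $d$, and logarithms are binary. Let $m\ge2$ be an integer, let $0<\varepsilon\le1/2$, and put
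$$N=m+\log(1/\varepsilon).$$

An *instance* is a nonempty compact set $I\subseteq[2^{-m},2^m]^d$ of objective vectors, all of whose coordinates are to be minimized. A set $S\subseteq I$ is an *$\varepsilon$-convex Pareto set* if for every $p\in I$ some $q\in\operatorname{conv}S$ satisfies $q\le(1+\varepsilon)p$ coordinatewise. Throughout, $n$ denotes the minimum size of such a set.

An algorithm knows $m$ and $\varepsilon$, but sees $I$ only through a *$\delta$-oracle*. Given a nonzero weight vector $w\ge0$, the oracle returns $p_w\in I$ with
$$w\cdot p_w\le(1+\delta)\min_{p\in I}w\cdot p.$$
The oracle is *exact* if $\delta=0$. The algorithm must output an $\varepsilon$-convex Pareto set consisting of returned points. Its *ratio* is the worst case of (number of calls)$/n$.

### Previous results

For $d=2$, Daskalakis, Diakonikolas and Yannakakis [3] proved two bounds:

- The classical Chord algorithm has ratio $\Theta(N/\log N)$.
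- Every algorithm has ratio $\Omega(\log N)=\Omega(\log m+\log\log(1/\varepsilon))$, even if it is randomized and the oracle is exact.

For approximating a convex curve of length $L$ within Hausdorff distance $\varepsilon$, they obtained the same two bounds with $N$ replaced by $\log(L/\varepsilon)$. They left open whether any algorithm beats Chord, what the best ratio is, and what happens with more objectives. To my knowledge, their bounds have not been improved.

For $d\ge3$, the algorithms of [4, 5, 9] make a number of calls polynomial in $m$ and $1/\varepsilon$. I know of no earlier bound in terms of $n$.

### New results

**Theorem 1.** Let $d=2$ and $0\le\delta\le\varepsilon/1376$. A deterministic algorithm finds an $\varepsilon$-convex Pareto set of size $O(n)$ with $O(n\log N)$ calls. Hence the optimal ratio is
$$\Theta(\log m+\log\log(1/\varepsilon)).$$
For Hausdorff distance, the optimal ratio is $\Theta(\log\log(L/\varepsilon))$.

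**Theorem 2.** For every $d\ge3$ there is $c_d>0$ such that, if $0\le\delta\le c_d\varepsilon$, a deterministic algorithm finds an $\varepsilon$-convex Pareto set with $O(n^{\lfloor d/2\rfloor}N^{d-2})$ calls.

Neither exponent in Theorem 2 can be lowered.

**Theorem 3.** The following lower bounds hold for the expected number of calls of any algorithm that succeeds with probability at least $2/3$.

(a) Let $d\ge3$ and $0<\delta\le\varepsilon$. Some instance with $n=1$ and some $\delta$-oracle require $\Omega\big((N/\log(6d\varepsilon/\delta))^{d-2}\big)$ calls.

(b) Let $d\ge4$ and let the oracle be exact. There is $c_d'>0$ such that, for every integer $1\le k\le c_d'/\sqrt\varepsilon$, instances with $n=O(k)$ require $\Omega(k^{\lfloor d/2\rfloor})$ calls in the worst case. Moreover, every algorithm has ratio $\Omega\big(\varepsilon^{-(\lfloor\sqrt d\rfloor-1)^2/2}\big)$.

In particular, for $d=3$ and $\delta=c\varepsilon$ with any sufficiently small constant $c>0$, the optimal ratio is $\Theta(N)$.

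### Approach

Our two-objective algorithm resembles the adaptive convex hull algorithm of Schibler, Xue and Zhu [10]. Theirs learns only approximate support values, and it bisects exactly those intervals of directions that fail a local error test. Its cost is a packing bound on the failing intervals times a logarithmic recursion depth.

Ours differs in two main ways. We bound the packing by the optimum $n$ of the instance at hand. We also replace the bisector by a split point found by binary search over scales, so that either both parts fail the test or both are finished. The recursion depth then drops out of the cost. Theorem 3(b) uses a hidden-point method, as do the lower bounds of [10].

### Notation

For compact $S$ put $h_S(w)=\min_{p\in S}w\cdot p$, and let $h=h_I$. These functions are concave, nondecreasing and positively homogeneous. Separating $(1+\varepsilon)p$ from $\operatorname{conv}S+\mathbb R^d_{\ge0}$ gives the standard criterion [4]:
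$$S\text{ is an }\varepsilon\text{-convex Pareto set}\iff h_S(w)\le(1+\varepsilon)h(w)\text{ for all }w\ge0.\tag{1}$$

A call at $w$ gives the value $\tilde h(w)=w\cdot p_w\in[h(w),(1+\delta)h(w)]$. Answers are stored and reused for positive multiples of $w$.

## 2. Refinement without paying for depth

Let $f:[0,1]\to\mathbb R$ be concave. The *sag* of an interval is the maximum height of $f$ above its chord on that interval. Let $\nu(f,\theta)$ be the maximum number of interior-disjoint intervals of sag greater than $\theta$.

**Lemma 4.** Suppose $f$ is $\Lambda$-Lipschitz and we can query values $\tilde f(t)$ with $|\tilde f(t)-f(t)|\le\theta$. Put $\nu=\max\{1,\nu(f,\theta)\}$. With $O(\nu\log\log(4+\Lambda/\theta))$ queries, we can partition $[0,1]$ into at most $2\nu$ intervals of sag at most $42\theta$.

*Proof.* For an interval $[a,b]$ let
$$\gamma=f\Big(\frac{a+b}2\Big)-\frac{f(a)+f(b)}2.$$
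By concavity, the sag lies in $[\gamma,2\gamma]$; this midpoint test also underlies [11]. Three queries give an estimate $\tilde\gamma$ of $\gamma$ with error at most $2\theta$. Call the interval *bent* if $\tilde\gamma>3\theta$, and *flat* otherwise. Then:

- a bent interval has sag greater than $\theta$;
- a flat interval has sag at most $10\theta$;
- an interval of length at most $\theta/\Lambda$ is flat.

We give a procedure that splits any interval into two parts that are *both bent, or both of sag at most $42\theta$*. Rescale the interval to $[0,1]$, which does not increase the Lipschitz constant.

**Search over scales.** Let $J=\lceil\log(4+\Lambda/\theta)\rceil$ and $z_i=2^i/(1+2^i)$. Maintain indices $i<j$ such that $[0,z_i]$ and $[z_j,1]$ are flat, starting with $i=-J$ and $j=J$. While $j-i>1$, let $l=\lfloor(i+j)/2\rfloor$ and do the following.

1. If $[0,z_l]$ is flat, set $i=l$.
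2. Otherwise, if $[z_l,1]$ is flat, set $j=l$.
3. Otherwise both parts are bent, so split at $z_l$ and stop.

This takes $O(\log J)$ queries. If it does not split, it ends with $u=z_i$ and $v=z_{i+1}$ such that $[0,u]$ and $[v,1]$ are flat and
$$v-u=u(1-v)\le\min\{u,1-v\}.\tag{2}$$

**Extrapolation.** Let $A$ be the affine function agreeing with $f$ at $0$ and $u$. Let $B$ be the one agreeing with $f$ at $v$ and $1$. Define $\tilde A$ and $\tilde B$ in the same way from $\tilde f$. Split at a point $s\in[u,v]$ minimizing $|\tilde A-\tilde B|$.

By (2), both $|\tilde A-A|$ and $|\tilde B-B|$ are at most $3\theta$ on $[u,v]$. By concavity, $A,B\ge f$ on $[u,v]$. Since $A(u)=f(u)$ and $B(v)=f(v)$, the function $A-B$ has a zero in $[u,v]$. Hence $|\tilde A(s)-\tilde B(s)|\le6\theta$. The nonnegative numbers $\alpha=A(s)-f(s)$ and $\beta=B(s)-f(s)$ therefore satisfy $|\alpha-\beta|\le12\theta$.

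The chord over $[0,s]$ is $t\mapsto A(t)-\alpha t/s$. We have $f\le A+10\theta$ on $[0,s]$, as well as $f(u)=A(u)$ and $u/s\ge1/2$. This gives the first pair of bounds below, and the second pair is symmetric:
$$\frac\alpha2\le\operatorname{sag}[0,s]\le\alpha+10\theta,\qquad \frac\beta2\le\operatorname{sag}[s,1]\le\beta+10\theta.$$
If $[0,s]$ is flat, then $\alpha\le20\theta$. So $\beta\le32\theta$, and $[s,1]$ has sag at most $42\theta$. The case where $[s,1]$ is flat is symmetric. Thus the split has the required property.

**Recursion.** Split $[0,1]$ and test both parts. If both are bent, recurse on both. Otherwise output both.

Every internal node of the recursion tree has two children. At any time, unless the tree is a single node, its leaves are interior-disjoint bent intervals. So the tree has at most $\nu$ leaves and fewer than $2\nu$ nodes. Each node costs $O(\log J)$ queries, and each leaf outputs two intervals. ∎

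## 3. Two objectives: proof of Theorem 1

By (1), an optimal set divides the quadrant of weights into at most $n$ *optimal sectors*. On each of them, a single point $p\in I$ satisfies $w\cdot p\le(1+\varepsilon)h(w)$. Call the at most $n-1$ dividing rays *breakpoints*. They are used only in the analysis.

### Step 1: reduce relative error to additive error

Call a sector *tame* if some $p\in I$ satisfies $w\cdot p\le2h(w)$ throughout it. A sector with no breakpoint in its interior is tame.

Consider the ordered list of rays
$$(0,1),\qquad(2^j,1)\ \text{ for }-2m\le j\le2m,\qquad(1,0).$$
Any two consecutive rays bound a tame sector. Between $(2^j,1)$ and $(2^{j+1},1)$, take a point optimal for $(2^j,1)$. For the first sector, take $p$ optimal for $(0,1)$ and use $4^{-m}p_1\le p_2$. The last sector is symmetric.

To test the sector between rays $a$ and $b$, scale them so that $\tilde h(a)=\tilde h(b)=1$. The sector *passes* if $\tilde h((a+b)/2)\le4$. A tame sector passes, since
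$$h\Big(\frac{a+b}2\Big)\le\frac{a\cdot p+b\cdot p}2\le h(a)+h(b)\le2.$$

For a passing sector, define $f(t)=h((1-t)a+tb)$. Then $f(0),f(1)\ge1/2$ and $f(1/2)\le4$, so concavity gives
$$1/2\le f\le8\quad\text{on }[0,1].\tag{3}$$
Every $p\in I$ has $0<a\cdot p\le4^m\,a\cdot p_a=4^m$, and likewise for $b$. So $f$ is $4^m$-Lipschitz.

Now sweep through the list, starting with $a=(0,1)$. If the sector from $a$ to the last ray passes, keep it and stop. Otherwise, binary search finds consecutive rays $b,b'$ such that $[a,b]$ passes and $[a,b']$ fails. The search maintains one passing and one failing endpoint, so it needs no monotonicity. Keep $[a,b]$ and $[b,b']$, and continue from $b'$ unless it is the last ray.

The failing sectors $[a,b']$ are interior-disjoint, and each has a breakpoint in its interior. We therefore partition the quadrant into at most $2n$ passing sectors, using $O(n\log m)$ calls.

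### Step 2: refine

Put $\theta=\varepsilon/172$. By (3), the oracle evaluates each $f$ with error at most $8\delta\le\theta$. Apply Lemma 4 to every sector from Step 1.

We claim that the numbers $\nu(f,\theta)$ sum to $O(n)$. The breakpoints cut our sectors into at most $3n$ pieces. Take one piece, and let $p$ be the point of the optimal sector containing it. On this piece,
$$e(t)=((1-t)a+tb)\cdot p-f(t)$$
is convex with values in $[0,8\varepsilon]$. Its total variation is therefore at most $16\varepsilon$. On any subinterval where $f$ has sag greater than $\theta$, the variation of $e$ exceeds $\theta$.

So a piece contains at most $16\varepsilon/\theta=O(1)$ interior-disjoint intervals of sag greater than $\theta$. At most $n-1$ further intervals have a breakpoint in their interior. This proves the claim.

We obtain $O(n)$ intervals of sag at most $42\theta$, using $O(n\log\log(4^m/\theta))=O(n\log N)$ calls.

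### Step 3: choose the points

Call the oracle at the midpoint of each interval, and output the points returned by these calls.

Fix an interval with chord $\ell$. The point $p$ returned at its midpoint defines the affine function $\varphi(t)=((1-t)a+tb)\cdot p$, and $\varphi\ge f\ge\ell$ on the interval. The affine function $\varphi-\ell$ is nonnegative there and at most $43\theta$ at the midpoint. It is thus at most $86\theta=\varepsilon/2$ on the whole interval. By (3),
$$\varphi\le f+\varepsilon/2\le(1+\varepsilon)f.$$
By (1), the output is an $\varepsilon$-convex Pareto set.

### Hausdorff distance

Let $I$ be a convex curve of length at most $L$, with an exact oracle for extreme points. Translate one returned point to the origin. Every point of $I$ is within distance $\varepsilon$ of $\operatorname{conv}S$ if and only if $h_S(w)\le h(w)+\varepsilon\|w\|_2$ for all $w\in\mathbb R^2$.

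Let $w$ run along each of the four sides of $[-1,1]^2$. Then $1\le\|w\|_2\le\sqrt2$, and the resulting concave function $f$ is $2L$-Lipschitz. Steps 2 and 3 apply with $\theta=\varepsilon/86$ and $0\le e\le\sqrt2\,\varepsilon$. They give $h_S\le h+\varepsilon$ on the four sides, with $O(n\log\log(4+L/\varepsilon))$ calls. If the curve is an arc, add its endpoints to obtain the approximating chain.

The matching lower bounds are those of [3]. ∎

## 4. Three or more objectives: proof of Theorem 2

Let $\Delta$ be the simplex of weights summing to $1$. Put $\lambda=1+\varepsilon$ and $D=\lfloor d/2\rfloor$, and assume $\delta\le\varepsilon$. Write $a\approx b$ if $\lambda^{-C}\le a/b\le\lambda^C$ for a constant $C$ depending only on $d$.

We first find $O(n^D)$ simplices on each of which $h$ is linear up to $\approx$. We then handle each simplex with $O(N^{d-2})$ calls.

We use two known facts.

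- **Triangulation.** The boundary of a $d$-polytope with $k$ facets can be triangulated with $O(k^D)$ simplices. This is a standard consequence of the Upper Bound Theorem [8].
- **Shallow cuttings [7].** Take $W$ hyperplanes in general position in $\mathbb R^d$, and let $r\le W$. The points with at most $3W/r$ hyperplanes strictly below them can be covered by $O(r^D)$ possibly unbounded simplices, the interior of each meeting at most $W/r$ hyperplanes.

**Lemma 5.** Give finitely many points $p\in\mathbb R^d_{>0}$ nonnegative integer masses with total $W>0$, and let $r\ge3$ be an integer. Then $\Delta$ is covered by $O(r^D)$ simplices $\tau\subseteq\Delta$, each equipped with a linear function $G$, such that for every $w\in\tau$:

(i) the points with $w\cdot p\le\lambda G(w)$ have mass at least $W/r$;

(ii) the points with $w\cdot p\le G(w)/\lambda$ have mass at most $5W/r$.

*Proof.* Scale the masses so that $W/r$ is an integer larger than $d$. For each unit of mass at $p$, take a copy of the graph of $w\mapsto w\cdot p$ over the affine hull of $\Delta$. Perturb these hyperplanes into general position, changing their values on $\Delta$ by a factor less than $\lambda$. Let $F(w)$ be the $(3W/r)$-th smallest of their heights at $w$.

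Take a shallow cutting, clip it to a sufficiently tall prism over $\Delta$, and retriangulate. Keep the full-dimensional simplices that meet the graph of $F$. Their projections cover $\Delta$.

At most $d$ hyperplanes pass through any point, and at most $W/r$ cross any simplex. So every point of a kept simplex has at least $2W/r-d\ge W/r$ hyperplanes weakly below it, and at most $4W/r+d\le5W/r$ strictly below it. The nonvertical facets of the kept simplices give the pairs $(\tau,G)$. ∎

### 4.1 Finding the simplices

Let $Q=[2^{-m},2^{m+1}]^d$ and $M=2^{2m+1}$. Let $P$ be the set of points of $Q$ whose coordinates are integer powers of $\lambda$. Rounding an optimal set upward gives $S^*\subseteq P$ with
$$|S^*|\le n,\qquad h\le h_{S^*}\le\lambda^2h.\tag{4}$$

Let $X$ be the set of weight vectors whose coordinates are integer powers of $\lambda$ in $[\varepsilon/M,1]$. Given $w$ with largest coordinate $1$, raise each coordinate to at least $\varepsilon/M$ and round it up. This gives $x\in X$ with
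$$w\cdot p\le x\cdot p\le\lambda(1+d\varepsilon)\,w\cdot p\qquad\text{for all }p\in Q.\tag{5}$$
Both $\log|P|$ and $\log|X|$ are $O(\log(m/\varepsilon))=O(N)$.

We compute an estimate $\hat h\approx h$ on $X$ by reweighting, in the style of Littlestone [6] and Clarkson [1] (see also [2]). Let $k$ be a guess for $n$, and put $r=10k$. Give each point of $P$ mass $1$, and mark all of $X$ unresolved.

In each round, apply Lemma 5 and choose the pair $(\tau,G)$ for which the cone over $\tau$ contains the most unresolved vectors. By (i), $G>0$ on $\tau$. Scale the vertices $v_1,\dots,v_d$ of $\tau$ so that $G(v_i)=1$. Query these vertices and their centroid $o$.

- **(A)** If some queried $w$ has $\tilde h(w)>\lambda^2$, set to zero the mass of every $p$ with $w\cdot p\le\lambda$.
- **(B)** Otherwise, if some queried $w$ has $\tilde h(w)<\lambda^{-3}$, choose one such $w$ and double the mass of every $p$ with $w\cdot p\le1/\lambda$.
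- **(C)** Otherwise, resolve every unresolved $x$ in the cone over $\tau$ by setting $\hat h(x)=G(x)$.

*Correctness of (C).* In this case $\lambda^{-4}\le h\le\lambda^2$ at the queried points. By concavity, $h\ge\lambda^{-4}$ on $T=\operatorname{conv}\{v_1,\dots,v_d\}$. For each $w\in T$ there is $w'\in T$ with $o=\frac1dw+\frac{d-1}dw'$. Hence
$$h(w)\le d\lambda^2-(d-1)\lambda^{-4}=1+O(\varepsilon).$$
So $h\approx G$ on the cone over $\tau$, whatever the guess $k$ is.

*Number of rounds when $k\ge n$.* In a round of type (A) we have $h(w)>\lambda$. By (4), no point of $S^*$ loses its mass. By (i), the total mass drops by at least a $1/r$ fraction.

In a round of type (B), (4) shows that the mass of some point of $S^*$ doubles. By (ii), the total mass grows by a factor of at most $1+5/r=1+1/(2k)$.

After $a$ rounds of type (A) and $b$ rounds of type (B), the total mass $W$ therefore satisfies
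$$2^{b/k}\le W\le|P|\exp\Big(\frac b{2k}-\frac a{10k}\Big).$$
Since $\ln2>1/2$, we get $a+b=O(k\log|P|)$. Each round of type (C) resolves an $\Omega(k^{-D})$ fraction of the unresolved vectors, so there are $O(k^D\log|X|)$ of them. The total is $O(k^DN)$ rounds.

Try $k=1,2,4,\dots$ in turn. Abandon a run if it exceeds this bound or its total mass becomes zero. We obtain $\hat h$ with $O(n^DN)$ calls in all.

Say $\lambda^{-C}h\le\hat h\le\lambda^Ch$ on $X$. Without further calls, find a smallest set $S'\subseteq P$ such that
$$\lambda^{-C}\hat h\le h_{S'}\le\lambda^{C+2}\hat h\quad\text{on }X.$$
The set $S^*$ qualifies, so $|S'|\le n$. By (5), $h_{S'}\approx h$ for all weights.

Triangulate the boundary of the polytope $\{(w,y):w\in\Delta,\ 0\le y\le h_{S'}(w)\}$ and project its top. This divides $\Delta$ into $O(n^D)$ simplices, each with a point $p'\in S'$ such that $h(w)\approx w\cdot p'$ on it.

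### 4.2 Handling one simplex

Scale the vertices of such a simplex so that $w\cdot p'=1$ at each, and let $T$ be their convex hull. There is a constant $C\ge1$ such that, for all $w\in T$ and $p\in I$,
$$|h(w)-1|\le C\varepsilon,\qquad h(w)\ge1/C,\qquad0<w\cdot p\le M.$$

Put $\theta=\varepsilon/(8C)$, and choose $c_d$ so that $\tilde h\le h+\theta$ on $T$. Let $S$ be the set of all points returned by the calls below, and put $U=h_S$. It suffices to ensure $U\le h+8\theta$ on $T$, because $8\theta\le\varepsilon h$.

Let $\beta_1,\dots,\beta_d$ be the barycentric coordinates on $T$, and put $\eta=1/(16C^2+5)$. Write $z\succeq x$ if $\beta_i(z)\ge(1-\eta)\beta_i(x)$ for all $i$.

**Lemma 6.** Suppose $z\succeq x$. If $g\ge h$ is concave on $T$ and $g(z)\le h(z)+4\theta$, then $g(x)\le g(z)+\theta$.

*Proof.* We have $z=(1-\eta)x+\eta y$ for some $y\in T$. By concavity,
$$g(x)-g(z)\le\frac\eta{1-\eta}\big(g(z)-g(y)\big)\le\frac\eta{1-\eta}(2C\varepsilon+4\theta)=\theta.\qquad∎$$

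**Reduction to a grid.** Shrink $T$ towards its centroid by the factor $1-\sigma$, where $\sigma=\theta/M$. This changes each value $w\cdot p$ by at most $\theta$. It therefore suffices to ensure $U\le h+6\theta$ at points whose coordinates are all at least $\sigma/d$. Some coordinate is at least $1/d$. We treat the case $\beta_d\ge1/d$, and repeat the construction for the other indices.

Let $\Gamma$ be the set of points of $T$ whose first $d-1$ coordinates are integer powers of $1-\eta/d$ and are at least $\sigma/(2d)$. Each of these coordinates takes $O(N)$ values.

Given $w$ as above, round its first $d-1$ coordinates down to get $x\in\Gamma$. The last coordinate grows by at most $\eta/d\le\eta\beta_d(x)$. So $x\succeq w$ and $w\succeq x$. If
$$U\le h+4\theta\quad\text{on }\Gamma,\tag{6}$$
then Lemma 6, applied first to $U$ and then to $h$, gives
$$U(w)\le U(x)+\theta\le h(x)+5\theta\le h(w)+6\theta.$$

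**Achieving (6).** Query every point of $\Gamma$ that has $\beta_i>\eta/d$ for some $i<d$. Only $O(1)$ coordinate values exceed $\eta/d$, so there are $O(N^{d-2})$ such points.

The remaining points form a product grid on which $\beta_d\ge1-\eta$. On this grid, $z\succeq x$ holds whenever $\beta_i(z)\ge\beta_i(x)$ for all $i<d$. Fixing $\beta_3,\dots,\beta_{d-1}$ divides it into $O(N^{d-3})$ two-dimensional slices.

For each slice, and each of the $O(1)$ multiples $y$ of $\theta$ in $[1-C\varepsilon,\,1+C\varepsilon+3\theta]$, run the following standard staircase search. Start with the whole slice. Repeatedly query the remaining point $z$ with largest $\beta_1$ and smallest $\beta_2$.

- If $\tilde h(z)\le y$, delete the remaining points $x$ with $\beta_2(x)=\beta_2(z)$. They satisfy $z\succeq x$. Lemma 6 with $g(w)=w\cdot p_z$ gives $U(x)\le y+\theta$.
- Otherwise, delete the remaining points $x$ with $\beta_1(x)=\beta_1(z)$. They satisfy $x\succeq z$. Lemma 6 with $g=h$ gives $h(x)\ge h(z)-\theta>y-2\theta$.

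Each step deletes a row or a column, so a search makes $O(N)$ calls.

Given a point $x$ of the slice, consider the search with $h(x)+2\theta\le y<h(x)+3\theta$. The second rule cannot delete $x$, so the first rule does, and $U(x)\le h(x)+4\theta$. This proves (6) with $O(N^{d-2})$ calls.

Output all returned points. The total number of calls is $O(n^DN+n^DN^{d-2})=O(n^DN^{d-2})$. ∎

## 5. Lower bounds: proof of Theorem 3

### Part (a)

Put $b=2^{-m}$, $\gamma=\delta/(3d)$, $K=6d\varepsilon/\delta$ and $J=\lfloor N/\log K\rfloor$. Then $K^J\le1/(b\varepsilon)$. The instance consists of
$$p^*=(b,\dots,b,1+\varepsilon),\qquad p^\circ=(b,\dots,b,1+\varepsilon+\delta),$$
together with the point
$$p^j=(b+K^{-j_1},\dots,b+K^{-j_{d-1}},1)$$
for every $j\in\mathbb Z_{\ge0}^{d-1}$ with $\sum_i j_i=J$.

The point $p^*$ alone is an $\varepsilon$-convex Pareto set, so $n=1$. Since $p^\circ\le(1+\delta)p^*$, a $\delta$-oracle may return $p^\circ$ whenever $p^*$ is optimal, and an optimal point otherwise. This oracle never returns $p^*$.

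Fix $j$ and let $w=(\gamma K^{j_1},\dots,\gamma K^{j_{d-1}},1)$. Put $B=b\gamma\sum_iK^{j_i}$, so that $\varepsilon B\le(d-1)\gamma$. Since $w\cdot p^j=B+1+(d-1)\gamma$,
$$(1+\varepsilon)\,w\cdot p^j\le B+1+\varepsilon+3(d-1)\gamma<B+1+\varepsilon+\delta=w\cdot p^\circ.$$
For $j'\ne j$, some index $i$ has $j_i>j_i'$. Hence
$$w\cdot p^{j'}\ge B+1+K\gamma=B+1+2\varepsilon\ge w\cdot p^\circ.$$

By (1), a correct output that omits $p^*$ contains every $p^j$. This takes at least $\binom{J+d-2}{d-2}=\Omega((J+1)^{d-2})$ calls. ∎

### Part (b)

The construction generalizes the familiar quadratic-size Voronoi diagram of points on two skew lines. We hide one extra point behind one of many facets.

Fix integers $r\ge2$ and $a\ge1$ with $r(a+1)\le d$. Let $E$ be the space of pairs $(x,t)$, where $x=(x_1,\dots,x_r)\in(\mathbb R^a)^r$ and $t\in\mathbb R^r$ has $\sum_it_i=0$. Its dimension is at most $d-1$. Fix an affine map $\xi:\Delta\to E$ whose image contains every point of $E$ with all coordinates in $[-a,a]$.

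An affine function $\ell$ on $E$ defines a point $p(\ell)\in\mathbb R^d$ by
$$w\cdot p(\ell)=3/2-\mu\,\ell(\xi(w))\qquad(w\in\Delta).$$
All functions below have bounded coefficients. So for a small constant $\mu>0$, all resulting points lie in $[1,2]^d$.

Let $Z=\{0,1/k,\dots,1\}$. The base instance $I_0$ consists of the $r(k+1)^a$ points defined by the functions
$$t_i+2g\cdot x_i-\|g\|^2\qquad(1\le i\le r,\ g\in Z^a).$$
Their maximum is $F(x,t)=\max_i\,(t_i+q(x_i))$, where $q(y)=\|y\|^2-\operatorname{dist}(y,Z^a)^2$. Averaging over $i$ gives
$$rF(x,t)\ge\|x\|^2-\operatorname{dist}(x,Z^{ra})^2.\tag{7}$$
For $x\in[0,1]^{ra}$, equality holds at $t_i=\frac1r\sum_jq(x_j)-q(x_i)\in[-a,a]$.

For each of the $k^{ra}$ centres $z$ of the cubes of the grid $Z^{ra}$, define the affine function
$$\ell_z(x,t)=\frac1r\Big(\|x\|^2-\|x-z\|^2-\frac{ra-1}{4k^2}\Big),$$
and let $I_z=I_0\cup\{p(\ell_z)\}$.

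If a coordinate of $x$ differs from that of $z$ by $u\ge0$, then it lies within $|u-\frac1{2k}|$ of $Z$. Summing over the coordinates and using (7) gives
$$r(\ell_z-F)\le\frac1{4k^2}-\frac{\|x-z\|_1}k,$$
with equality at $x=z$ and the $t$ chosen above. This has two consequences.

1. The point $p(\ell_z)$ is strictly better than all of $I_0$ only at weights with $\|x-z\|_1<1/(4k)$. These sets of weights are disjoint for different $z$.
2. At one weight it is better by $\mu/(4rk^2)$. This exceeds $2\varepsilon$ when $k\le c_d'/\sqrt\varepsilon$ for a small constant $c_d'$. Since $h\le2$ on $\Delta$, every $\varepsilon$-convex Pareto set of $I_z$ then contains $p(\ell_z)$.

Choose $z$ uniformly at random. Let the exact oracle answer as it would on $I_0$, unless $p(\ell_z)$ is strictly better. Fix the algorithm's random bits. Until $p(\ell_z)$ is returned, the algorithm behaves as on $I_0$, and each of its calls finds the hidden point for at most one value of $z$.

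So the point is found within $k^{ra}/3$ calls with probability at most $1/3$. An algorithm that succeeds with probability $2/3$ therefore makes at least $k^{ra}/9$ calls in expectation on some $I_z$. On the other hand, $n\le|I_z|=O(k^a)$.

Taking $a=1$ and $r=\lfloor d/2\rfloor$ gives the first claim. Taking $r=a+1=\lfloor\sqrt d\rfloor$ and $k=\Theta(\varepsilon^{-1/2})$ gives ratio $\Omega(k^{a(r-1)})=\Omega(\varepsilon^{-a^2/2})$, which is the second. ∎

## 6. What remains open

Theorem 1 settles the worst-case question for two objectives. For three objectives, our bounds match when the oracle has accuracy $\Theta(\varepsilon)$. With an exact oracle, the ratio is only known to lie between $\Omega(\log N)$, inherited from two objectives, and $O(N)$. For $d\ge4$, we do not determine the exact exponent of $1/\varepsilon$ in the ratio. Finally, Theorem 2 bounds oracle calls only, since it finds $S'$ by exhaustive search.
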